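\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Two determinants for skew staircase shapes from one family of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathcal{P}}
\newcommand\EE{\mathcal{E}}
\newcommand\RPP{\operatorname{RPP}}
\newcommand\maj{\operatorname{maj}}
\newcommand\rise{\operatorname{rise}}
\newcommand\lm{{\lambda/\mu}}

\begin{document}

\begin{abstract}
Morales, Pak and Panova conjectured two determinantal formulas for a skew
staircase shape. One counts its pleasant diagrams by means of Schr\"oder
numbers, and the other counts its reverse plane partitions by means of
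$q$-Euler numbers. Both were proved by Hwang, Kim, Yoo and Yun, and the second
also by Guo, Zhao and Zhong.

We give a short proof of both formulas. They are two specializations of one
identity for reverse plane partitions, which follows directly from the ordinary
Lindstr\"om--Gessel--Viennot lemma. Pleasant diagrams enter through a recurrence
that amounts to cutting a geometric series in two.
\end{abstract}

\maketitle

\section{Introduction}

Naruse \cite{Naruse} extended the hook length formula for standard Young
tableaux to a skew shape $\lm$, as a sum over \emph{excited diagrams}. One of the
$q$-analogs of his formula obtained by Morales, Pak and Panova \cite{MPP1} is
\begin{equation}\label{eq:hook}
\sum_{\pi\in\RPP(\lm)}q^{|\pi|}
=\sum_{P\in\PP(\lm)}\prod_{u\in P}\frac{q^{h(u)}}{1-q^{h(u)}}.
\end{equation}
Here $\RPP(\lm)$ consists of the \emph{reverse plane partitions} of shape $\lm$,
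$\PP(\lm)$ consists of its \emph{pleasant diagrams}, and $h(u)$ is the hook
length. The definitions that we need are collected in Section~\ref{sec:prelim}.

Write $\delta_n=(n-1,n-2,\dots,1)$ and $p(\lm)=|\PP(\lm)|$. For the zigzag
$\delta_{m+2}/\delta_m$ with $m\ge1$, Morales et al.~\cite[Section~9]{MPP2} found
that
\begin{equation}\label{eq:zigzag}
p(\delta_{m+2}/\delta_m)=\mathfrak{s}_m
\qquad\mbox{and}\qquad
\sum_{\pi\in\RPP(\delta_{m+2}/\delta_m)}q^{|\pi|}
=\frac{E^*_{2m+1}(q)}{(q;q)_{2m+1}}.
\end{equation}
In the first formula $\mathfrak{s}_m=2^{m+2}s_m$, where
$s_1,s_2,s_3,\ldots=1,3,11,\dots$ are the \emph{little Schr\"oder numbers}. In the
second, $(q;q)_\ell=(1-q)\cdots(1-q^\ell)$, and the \emph{$q$-Euler number}
$E^*_{2m+1}(q)$ is the sum of $q^{\maj(\kappa\sigma^{-1})}$ over the permutations
$\sigma_1<\sigma_2>\sigma_3<\cdots$ of $\{1,\dots,2m+1\}$, where $\maj$ is the
major index and $\kappa=(2,3)(4,5)\cdots(2m,2m+1)$. For the thicker shapes
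$\delta_{n+2k}/\delta_n$ they conjectured the next two statements
\cite[Conjectures~9.3 and~9.6]{MPP2}.

\begin{thm}[Hwang--Kim--Yoo--Yun \cite{HKYY}]\label{thm:A}
For $n,k\ge1$,
\[
p(\delta_{n+2k}/\delta_n)=2^{\binom k2}\det(\mathfrak{s}_{n-2+i+j})_{i,j=1}^k.
\]
\end{thm}

\begin{thm}[Hwang--Kim--Yoo--Yun \cite{HKYY}, Guo--Zhao--Zhong \cite{GZZ}]\label{thm:B}
For $n,k\ge1$,
\[
\sum_{\pi\in\RPP(\delta_{n+2k}/\delta_n)}q^{|\pi|}
=q^{-\frac{k(k-1)(6n+8k-1)}{6}}
\det\left(\frac{E^*_{2n+2i+2j-3}(q)}{(q;q)_{2n+2i+2j-3}}\right)_{i,j=1}^k.
\]
\end{thm}

Hwang et al.\ translate both theorems into statements about Dyck paths with
weighted valleys, using \eqref{eq:hook} for the second. Since such weights are
not preserved by exchanging tails, they modify the
Lindstr\"om--Gessel--Viennot lemma, and then separate the touching paths that
survive by repeated passage through Schr\"oder paths. Guo et al.\ treat only
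Theorem~\ref{thm:B}. They build a sign-reversing involution on arrays of
alternating words by a case analysis of the positions where two rows can be cut.

In this paper we go in the direction opposite to that of \cite{HKYY}, and turn
pleasant diagrams into reverse plane partitions. We introduce a statistic
$\rise(\pi)$, the total increase of the sequence of diagonal sums of $\pi$, and
consider
\begin{equation}\label{eq:R}
R_\lm(q,t)=\sum_{\pi\in\RPP(\lm)}q^{|\pi|}\,t^{\rise(\pi)}.
\end{equation}
The unmodified Lindstr\"om--Gessel--Viennot lemma gives a determinant for
$R_{\delta_{n+2k}/\delta_n}(q,t)$. At $t=1$ this is Theorem~\ref{thm:B}. At
$(q,t)=(1,1/2)$ it is Theorem~\ref{thm:A}, because $R_\lm(1,1/2)=p(\lm)$ for every
skew shape, as we show by deleting one corner. We do not use \eqref{eq:hook}, and
\eqref{eq:zigzag} serves only to name the matrix entries.

Several ingredients have appeared before. The graph in Section~\ref{sec:paths} is
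of the kind used by Hamel and Goulden \cite{HG} for ribbon determinants.
Alternating words, and their relation to reverse plane partitions by a shift of
the entries, occur in \cite{GZZ}. For plain counting with bounded entries,
alternating sequences were related to non-intersecting paths and plane partitions
by Cigler and Krattenthaler \cite{CK}; see also Hopkins and Zaimi \cite{HZ}.
Theorem~\ref{thm:pleasant} could alternatively be extracted from the analysis of
the Hillman--Grassl correspondence in \cite[Section~6]{MPP1}. The reflection in
our direct proof of it is the toggle from Pak's description of RSK
\cite{Pak,Hopkins}, and our treatment of the two ends of a diagonal resembles
Dobner's cyclic local rule \cite{Dobner}. What we add is the use of $\rise$ to
reduce both theorems to a single path count, together with the recurrence of
Section~\ref{sec:pleasant}.

After the preliminaries in Section~\ref{sec:prelim}, we obtain the determinant in
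Section~\ref{sec:paths} and the connection with pleasant diagrams in
Section~\ref{sec:pleasant}. Section~\ref{sec:proof} deduces
Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reverse plane partitions}

Let $\NN=\{0,1,2,\dots\}$. A partition $\lambda$ is regarded as the set of cells
$(i,j)$ with $i\ge1$ and $1\le j\le\lambda_i$, in matrix coordinates. Thus
$\delta_n$ consists of the cells with $i+j\le n$. We write $u\le v$ if $u$ is
weakly northwest of $v$, and a \emph{corner} of $\lambda$ is a maximal cell in this
order. The cell $(i,j)$ lies on \emph{diagonal} $j-i$. For partitions
$\mu\subset\lambda$, the skew shape $\lm$ is $\lambda\setminus\mu$.

A \emph{reverse plane partition} (RPP) of shape $\lm$ is a map $\pi:\lm\to\NN$ that
weakly increases along rows and down columns. Positions outside $\lm$ are given
the entry $0$. Let $|\pi|$ be the sum of all entries and $T_d$ the sum of those on
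diagonal $d$. We define
\begin{equation}\label{eq:rise}
\rise(\pi)=\sum_{d\in\ZZ}\max(T_d-T_{d-1},0)=\frac12\sum_{d\in\ZZ}|T_d-T_{d-1}|.
\end{equation}
The two sums agree because $T_d=0$ for large $|d|$. No entry of $\pi$ exceeds
$\rise(\pi)$, and $\rise(\pi)\le|\pi|$. Hence \eqref{eq:R} is a formal power series
in which either variable may be set to $1$.

\subsection{Excited diagrams and pleasant diagrams}

Let $D\subset\lambda$. An \emph{excited move} takes a cell $u\in D$ to
$u+(1,1)$. It is allowed when $u+(1,1)\in\lambda$ and none of $u+(0,1)$, $u+(1,0)$,
$u+(1,1)$ is in $D$. The sets that can be reached from $\mu$ by such moves are the
\emph{excited diagrams} of $\lm$, and they form the set $\EE(\lm)$. A subset of
$\lambda$ is a \emph{pleasant diagram} of $\lm$ if it is disjoint from some excited
diagram. This is the definition in \cite{HKYY}, and it agrees with the original one
by \cite[Theorem~6.10]{MPP1}.

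Recording how far each cell has moved gives the following standard description
(see \cite[Section~6]{Kreiman} and \cite[Proposition~3.6]{MPP1}). For
$e\in\RPP(\mu)$, send each $u\in\mu$ to $u+(e(u),e(u))$, and let $D_e$ be the image
of this injective map.

\begin{lem}\label{lem:excited}
We have $\EE(\lm)=\{D_e: e\in\RPP(\mu),\ D_e\subset\lambda\}$.
\end{lem}

\begin{proof}
Let $u\in\mu$ be sent to $u'$, and let $s\in\{(0,1),(1,0),(1,1)\}$. A cell
$v=u+s+(j,j)$ of $\mu$ is sent to $u'+s$ if and only if $e(v)=e(u)-j$. This forces
$j=0$, since $v\ge u$ for $j>0$ and $v\le u$ for $j<0$. So $u'+s\in D_e$ exactly when
$u+s\in\mu$ and $e(u+s)=e(u)$. Excited moves therefore correspond to the ways of
adding $1$ to an entry of $e$ that keep $e$ an RPP and keep $D_e$ inside
$\lambda$. Finally, $D_0=\mu$, and every $e$ with $D_e\subset\lambda$ is reached from
$0$ by such steps.
\end{proof}

\subsection{The Lindstr\"om--Gessel--Viennot lemma}

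Consider an acyclic directed graph with weighted edges and vertices
$A_1,\dots,A_k,B_1,\dots,B_k$. The weight of a path, or of a family of paths, is the
product of its edge weights. Suppose that every family of $k$ vertex-disjoint
paths from the $A$'s to the $B$'s joins $A_a$ to $B_a$ for all $a$. The lemma
\cite{Lindstrom,GV} says that the total weight of these families is
$\det(w_{ab})_{a,b=1}^k$, where $w_{ab}$ is the total weight of the paths from $A_a$
to $B_b$. Our graph is infinite, but each monomial is the weight of only finitely
many paths from $A_a$ to $B_b$, so the lemma holds for formal power series.

\section{Reverse plane partitions of $\delta_{n+2k}/\delta_n$ and non-intersecting paths}
\label{sec:paths}

Write $Z_m(q,t)=R_{\delta_{m+2}/\delta_m}(q,t)$. Read diagonal by diagonal, an RPP of
shape $\delta_{m+2}/\delta_m$ is just a sequence
$z_1\ge z_2\le z_3\ge\cdots\le z_{2m+1}$ in $\NN$.

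\begin{thm}\label{thm:det}
For $n,k\ge1$,
\[
\det\bigl(Z_{n+a+b-2}(q,t)\bigr)_{a,b=1}^k
=q^{\frac{k(k-1)(6n+8k-1)}{6}}\;t^{\binom k2}\;R_{\delta_{n+2k}/\delta_n}(q,t).
\]
\end{thm}

\begin{proof}
Call an integer \emph{high} if it has the parity of $n$, and \emph{low} otherwise.
Take the graph on $(\ZZ+\frac12)\times\NN$ with the following edges, see
Figure~\ref{fig:paths}:
\begin{itemize}
\item $(x,y)\to(x+1,y)$, of weight $q^y$;
\item $(x,y)\to(x,y+1)$, of weight $t$, if $x+\frac12$ is high;
\item $(x,y+1)\to(x,y)$, of weight $1$, if $x+\frac12$ is low.
\end{itemize}
Put $h_a=n+2a-2$, $A_a=(-h_a-\frac12,0)$ and $B_a=(h_a+\frac12,0)$.

A path from $A_a$ to $B_b$ is determined by the heights $z_d$ at which it crosses
the lines $x=d$, for $-h_a\le d\le h_b$. Let $z_d=0$ for all other $d$. The only
constraint is that $z_d\ge z_{d\pm1}$ for high $d$. So the path is an RPP of a zigzag
with $h_a+h_b+1=2(n+a+b-2)+1$ cells. The exponent of $q$ in its weight is the sum
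of the entries and the exponent of $t$ is the rise. Thus
$w_{ab}=Z_{n+a+b-2}(q,t)$.

The endpoints lie along the bottom of the graph in the order
$A_k,\dots,A_1,B_1,\dots,B_k$. By planarity, vertex-disjoint paths must join $A_a$ to
$B_a$, with each path running above the previous one. Let $z^a_d$ be the heights of
the $a$th path. In the column between a high $d$ and $d\pm1$, this path occupies
the heights from $z^a_{d\pm1}$ to $z^a_d$. Hence the determinant is the total weight
of the families with
\begin{equation}\label{eq:strict}
z^a_d<z^{a+1}_{d\pm1}\qquad\mbox{for $1\le a<k$ and all high $d$ with $|d|\le h_a$.}
\end{equation}

Now cut $\delta_{n+2k}/\delta_n$ into the zigzags
$\Theta_a=\delta_{h_a+2}/\delta_{h_a}$ for $1\le a\le k$. Each diagonal $d$ with
$|d|\le h_a$ meets $\Theta_a$ in one cell, and we write $z^a_d$ there. The pairs of
cells compared in \eqref{eq:strict} are exactly the adjacent pairs that lie in
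different zigzags. Our families are therefore the RPPs of shape
$\delta_{n+2k}/\delta_n$ that increase strictly on passing from one zigzag to the
next. Every cell of $\Theta_{a+1}$ is weakly southeast of a cell of $\Theta_a$, so
the entries in $\Theta_a$ are at least $a-1$. Subtracting $a-1$ from them, for each
$a$, is thus a bijection onto $\RPP(\delta_{n+2k}/\delta_n)$.

The subtraction lowers the exponent of $q$ by
\[
\sum_{a=1}^k(a-1)(2n+4a-3)=\frac{k(k-1)(6n+8k-1)}{6}.
\]
It shortens the initial climb of the $a$th path by $a-1$ and leaves the lengths of
the other climbs unchanged, so it lowers the exponent of $t$ by $\binom k2$. The
weight that remains is $q^{|\pi|}t^{\rise(\pi)}$, where $\pi$ is the resulting RPP.
Indeed, from $d-1$ to $d$ all $k$ sequences weakly increase if $d$ is high and
weakly decrease if $d$ is low, so their rises add up to $\rise(\pi)$.
\end{proof}

\begin{figure}[ht]
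\centering
\begin{tikzpicture}[scale=.6]
\foreach \x/\y in {1/1,1/2,2/1}
  \fill[black!15] (\y-1,4-\x) rectangle ++(1,1);
\foreach \x/\y/\z in {1/1/0,1/2/1,1/3/1,1/4/2,2/1/1,2/2/1,2/3/3,3/1/1,3/2/2,4/1/2}
  {\draw (\y-1,4-\x) rectangle ++(1,1); \node at (\y-.5,4.5-\x) {$\z$};}
\begin{scope}[xshift=10cm]
\foreach \y in {0,...,4} \draw[black!30] (-3.5,\y)--(3.5,\y);
\foreach \x in {-3.5,-1.5,0.5,2.5}
  {\draw[black!30] (\x,0)--(\x,4.3); \node at (\x,4.8) {$\uparrow$};}
\foreach \x in {-2.5,-0.5,1.5,3.5}
  {\draw[black!30] (\x,0)--(\x,4.3); \node at (\x,4.8) {$\downarrow$};}
\draw[very thick] (-1.5,0)--(-1.5,1)--(-0.5,1)--(-0.5,0)--(0.5,0)--(0.5,1)
  --(1.5,1)--(1.5,0);
\draw[very thick] (-3.5,0)--(-3.5,3)--(-2.5,3)--(-2.5,2)--(-1.5,2)--(-1.5,3)
  --(-0.5,3)--(-0.5,2)--(0.5,2)--(0.5,4)--(1.5,4)--(1.5,2)--(2.5,2)--(2.5,3)
  --(3.5,3)--(3.5,0);
\node[below] at (-3.5,0) {$A_2$}; \node[below] at (-1.5,0) {$A_1$};
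\node[below] at (1.5,0) {$B_1$};  \node[below] at (3.5,0) {$B_2$};
\end{scope}
\end{tikzpicture}
\caption{The bijection for $n=1$ and $k=2$, with $\Theta_1$ shaded. The RPP has
$|\pi|=14$ and $\rise(\pi)=8$, and the paths have weight $q^{14+7}t^{8+1}$.}
\label{fig:paths}
\end{figure}

\section{Pleasant diagrams and reverse plane partitions}\label{sec:pleasant}

\begin{thm}\label{thm:pleasant}
For every skew shape $\lm$,
\[
R_\lm(1,t)=\sum_{P\in\PP(\lm)}\left(\frac{t}{1-t}\right)^{|P|}.
\]
\end{thm}

We show that the two sides obey the same recurrence. Suppose that
$\lambda\ne\mu$, and fix a corner $c$ of $\lambda$ that is not in $\mu$. Put
$c_i=c-(i,i)$, and let $c_0,\dots,c_{r-1}$ be the cells of $\lm$ on the diagonal of
$c$. Define
\[
\lambda^-=\lambda\setminus\{c\},\qquad
\mu^-=\begin{cases}
\mu\setminus\{c_r\}&\mbox{if $c_r$ is a corner of $\mu$,}\\
\mu&\mbox{otherwise.}
\end{cases}
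\]

\begin{lem}\label{lem:P}
Let $P\subset\lambda^-$. Then
\begin{enumerate}
\item $P\cup\{c\}\in\PP(\lm)$ if and only if $P\in\PP(\lambda^-/\mu)$;
\item $P\in\PP(\lm)$ if and only if $P\in\PP(\lambda^-/\mu^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:excited}, $\EE(\lambda^-/\mu)$ consists of the members of
$\EE(\lm)$ that avoid $c$. This gives (1).

For (2), let $s$ stand for $(0,1)$ or $(1,0)$, so that $c+s\notin\lambda$. Suppose
that $D_e\in\EE(\lm)$ and $u\in\mu$ is sent to $c$. Then $u+s\notin\mu$, since it
would be sent to a cell $\ge c+s$. So $u$ is a corner of $\mu$, and $u=c_r$. If
$\mu^-=\mu$, it follows that $\EE(\lm)=\EE(\lambda^-/\mu^-)$, which gives (2).

If $\mu^-\neq\mu$, restricting $e$ to $\mu^-$ shows that every member of $\EE(\lm)$
contains a member of $\EE(\lambda^-/\mu^-)$. Conversely, let
$D_e\in\EE(\lambda^-/\mu^-)$. Then $e(c_r-s)\le r$, as otherwise $c_r-s$ would be sent
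to a cell $\ge c+(1,1)-s$, which is outside $\lambda$. So setting $e(c_r)=r$ extends
$e$ to an RPP of shape $\mu$, and this shows that $D_e\cup\{c\}\in\EE(\lm)$. Since
$c\notin P$, these two facts give (2).
\end{proof}

\begin{lem}\label{lem:R}
We have
\[
R_\lm(1,t)=R_{\lambda^-/\mu^-}(1,t)+\frac{t}{1-t}\,R_{\lambda^-/\mu}(1,t).
\]
\end{lem}

\begin{proof}
The three shapes differ only on the diagonal $d$ of $c$. We fix the entries off
this diagonal and prove the identity for the sums over all ways to complete them to
an RPP.

For $0\le i<r$, let $\alpha_i\ge\beta_i$ be the two entries directly north and west
of $c_i$, sorted by size. They are also the entries directly east and south of
$c_{i+1}$. They cover the diagonals $d\pm1$ of the shape, so
\[
S:=T_{d-1}+T_{d+1}=\sum_{i=0}^{r-1}(\alpha_i+\beta_i).
\]
Let $x_i$ be the entry in $c_i$, and put $\beta=\beta_{r-1}$. In all three shapes,
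\begin{equation}\label{eq:box}
\alpha_i\le x_i\le\beta_{i-1}\qquad\mbox{for $1\le i<r$.}
\end{equation}
The shape $\lambda^-/\mu$ has no other entry to choose. The shape $\lm$ has in
addition $x_0\ge\alpha_0$, and $\lambda^-/\mu^-$ has in addition $0\le x_r\le\beta$.
The last statement is correct even when $c_r$ is not a corner of $\mu$. In that case
its east or south neighbor is outside $\lm$, so $\beta=0$ and $x_r=0$.

These inequalities give $T_d\ge T_{d\pm1}$ for $\lm$, and $T_d\le T_{d\pm1}$ for the
other two shapes. By \eqref{eq:rise}, the rise is $C+T_d-S/2$ for $\lm$ and
$C+S/2-T_d$ for the other two, where $C$ depends only on the fixed entries. Hence
the sums for $\lambda^-/\mu$ and $\lambda^-/\mu^-$ are, respectively,
\[
K:=\sum t^{\,C+S/2-x_1-\dots-x_{r-1}}
\qquad\mbox{and}\qquad
K\cdot(t^{-\beta}+\dots+t^{-1}+1),
\]
where the sum defining $K$ runs over the solutions of \eqref{eq:box}.

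For $\lm$, substitute $x_i=\alpha_i+\beta_{i-1}-x_i'$ for $1\le i<r$. This reflects
each interval in \eqref{eq:box} onto itself. Since
$\sum_{i=1}^{r-1}(\alpha_i+\beta_{i-1})=S-\alpha_0-\beta$, the rise becomes
\[
(C+S/2-x'_1-\dots-x'_{r-1})+(x_0-\alpha_0-\beta).
\]
Summing over the $x_i'$ and over $x_0\ge\alpha_0$, we get
\[
K\sum_{j\ge-\beta}t^j=K\cdot(t^{-\beta}+\dots+t^{-1}+1)+\frac{t}{1-t}\,K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pleasant}]
If $\lambda=\mu$, both sides are $1$. Otherwise, split the pleasant diagrams
according to whether they contain $c$. Lemma~\ref{lem:P} shows that the right-hand
side satisfies the recurrence of Lemma~\ref{lem:R}, and the theorem follows by
induction on $|\lambda|$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:pleasant}, $R_\lm(1,t)$ is a rational function of $t$ whose value
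at $t=1/2$ is $p(\lm)$. In particular $Z_m(1,1/2)=\mathfrak{s}_m$ by
\eqref{eq:zigzag}. Setting $q=1$ and then $t=1/2$ in Theorem~\ref{thm:det} gives
\[
\det(\mathfrak{s}_{n+a+b-2})_{a,b=1}^k=2^{-\binom k2}\,p(\delta_{n+2k}/\delta_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Set $t=1$ in Theorem~\ref{thm:det}. By \eqref{eq:zigzag}, the entry
$Z_{n+a+b-2}(q,1)$ is equal to $E^*_{2n+2a+2b-3}(q)/(q;q)_{2n+2a+2b-3}$.
\end{proof}

\begin{remark}
Leaving $t$ free at $q=1$ refines Theorem~\ref{thm:A} by the size of the pleasant
diagram. Under the bijection of \cite[Proposition~5.2]{HKYY}, this refinement is the
determinant of \cite[Theorem~5.9]{HKYY} for non-intersecting Dyck paths counted by
valleys.
\end{remark}

\end{document}
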